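# A short proof of the AH conjecture for Katsura–Exel–Pardo groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyland and Ortega proved Matui's AH conjecture for Katsura–Exel–Pardo groupoids by showing that the kernel of the index map is generated by transpositions. We prove both statements directly from the definition of groupoid homology, without computing any homology group. The key observation is that two invertible matrices of bisections containing the same arrows, with the same multiplicities, differ only by locally constant permutations of rows and columns. The proof applies to every purely infinite minimal ample groupoid with compact unit space.

## 1. Introduction

Let $G$ be an ample groupoid with nonempty compact Hausdorff unit space $X$. Let $F$ be its topological full group, $T\le F$ the subgroup generated by transpositions, and $I\colon F\to H_1(G)$ the index map. Definitions are recalled in Section 2.

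Matui's AH conjecture [M3, Conjecture 2.9] concerns minimal, effective, second countable Hausdorff groupoids for which $X$ is a Cantor set. It asserts that the sequence

$$
H_0(G)\otimes\mathbb Z/2\xrightarrow{\ j\ }F_{\rm ab}\xrightarrow{\ I_{\rm ab}\ }H_1(G)\longrightarrow 0 \tag{AH}
$$

is exact. The groupoid has *Property TR* if $\ker I=T$. We prove the following.

**Theorem A.** *Let $\mathcal G_{A,B}$ be the Katsura–Exel–Pardo groupoid of two finite integer matrices $A$ and $B$. If $\mathcal G_{A,B}$ is minimal and effective, then it has Property TR and (AH) is exact.*

This contains the main theorem of Nyland and Ortega [NO, Section 5], who also assume that $A$ is irreducible and that $\mathcal G_{A,B}$ is Hausdorff.

Throughout, *bisection* means compact open bisection. The only property of $\mathcal G_{A,B}$ that we need is:

> **(P)** For every nonempty clopen set $D\subseteq X$ and every $n\ge1$, there are bisections $v_1,\dots,v_n$ with source $X$ and pairwise disjoint ranges contained in $D$.

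This is a standard reformulation of "purely infinite and minimal". We verify it for $\mathcal G_{A,B}$ in Section 6, so that Theorem A follows from the next result.

**Theorem B.** *If $G$ satisfies (P), then:*

1. *$\ker I=T$;*
2. *$I$ is surjective;*
3. *Matui's map $j$ is well defined and (AH) is exact.*

### Previous proofs

Matui introduced the index map in [M1]. He proved that it is surjective for purely infinite groupoids, and established Property TR for shifts of finite type [M2]. He also showed that Property TR implies the AH conjecture for purely infinite minimal groupoids [M3, Theorem 4.4]. Nekrashevych constructed $j$ in general [N, Section 7].

I know of two earlier proofs of the conjecture for $\mathcal G_{A,B}$.

* **Nyland and Ortega** [NO] split each element of $F$ into a factor from a shift of finite type and a factor from the kernel of the canonical cocycle. They use Ortega's homology computations [O], Kakutani equivalence with a skew product, and a long exact sequence whose maps they compute explicitly. They also use the three theorems of Matui just mentioned.
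* **Li** [L, Corollary E] proves the conjecture for all minimal ample groupoids that have comparison and no isolated units. He identifies groupoid homology with the homology of an algebraic K-theory spectrum. He then applies the group completion theorem, a homological stability argument and the Atiyah–Hirzebruch spectral sequence. Recent work such as [M4] relies on this theorem for the purely infinite case.

### What is new

The contribution is the proof. In the setting of the conjecture, the statement of Theorem B already follows from [L] together with [M2, Theorem 4.16], which gives $[F,F]\subseteq T$. Li's theorem also gives more, including an extension of (AH) to the left, which we do not address.

Our proof uses none of the results above. We show that each defining relation of $H_1(G)$ is the difference between the arrows of a 3-cycle and those of a transposition. Reordering finite lists of arrows then shows that every element of index zero becomes a product of transpositions once extra copies of $X$ are adjoined. Property (P) puts those copies back inside $X$. We also prove the surjectivity of $I$ and construct $j$, so only definitions are taken from the literature.

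Passing to matrices is the usual stabilization of K-theory, and Li uses it in this setting. The return from matrices to $F$ is modelled on Cuntz's treatment of $K_1$ for purely infinite simple C\*-algebras [C]. The construction of $j$ is a variant of the conjugation argument in [M3].

## 2. Definitions

Bisections may be empty. Clopen subsets $Y\subseteq X$ are bisections, and $UY$ is the set of arrows of $U$ with source in $Y$.

The *topological full group* $F=F(G)$ is the group of bisections with source and range $X$. When $G$ is effective, $F$ acts faithfully on $X$ and is the homeomorphism group denoted $[\![G]\!]$ in [NO]. A bisection $U$ with $s(U)\cap r(U)=\emptyset$ defines a *transposition*

$$
\tau_U=U\cup U^{-1}\cup\bigl(X\setminus(s(U)\cup r(U))\bigr)\in F .
$$

The transpositions generate $T=T(G)$.

Let $\mathcal C$ be the group of functions $G\to\mathbb Z$ generated by the indicators $1_U$ of bisections. For Hausdorff $G$ this is $C_c(G,\mathbb Z)$. The boundary map $\partial\colon\mathcal C\to C(X,\mathbb Z)$ is given by $\partial 1_U=1_{s(U)}-1_{r(U)}$.

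The 2-chains are generated by the indicators of the sets $(U\times V)\cap G^{(2)}$, where $U,V$ are bisections with $s(U)=r(V)$. Indeed, these sets form a basis of $G^{(2)}$ that is closed under passing to compact open subsets. Hence the group $\mathcal B\subseteq\ker\partial$ of boundaries is generated by the functions

$$
1_U+1_V-1_{UV},\qquad s(U)=r(V). \tag{1}
$$

By definition [M1],

$$
H_0(G)=C(X,\mathbb Z)/\partial\mathcal C,\qquad H_1(G)=\ker\partial/\mathcal B,\qquad I(g)=[1_g].
$$

The map $j$ is prescribed by $j([1_{s(U)}]\otimes1)=[\tau_U]$; see [M3, Section 2.3].

Write $\equiv$ for congruence modulo $\mathcal B$. Taking $U=V=Y$ in (1), and then $V=U^{-1}$, gives

$$
1_Y\equiv0\quad(Y\subseteq X\text{ clopen}),\qquad 1_{U^{-1}}\equiv-1_U. \tag{2}
$$

By (1), $I$ is a homomorphism. By (2), $T\subseteq\ker I$.

Finally, write $f\approx f'$ if $f-f'$ lies in the subgroup $C(X,\mathbb Z)$ of $\mathcal C$. In that case $f$ and $f'$ agree on all non-units, and $f\equiv f'$.

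## 3. Matrices of bisections

This section does not use (P).

Let $[n]=\{1,\dots,n\}$, and let $G_n=G\times[n]\times[n]$ be the ample groupoid with product

$$(\gamma,i,k)(\gamma',k,l)=(\gamma\gamma',i,l).$$

Its unit space is $X\times[n]$. The arrow $(\gamma,i,k)$ goes from $(s(\gamma),k)$ to $(r(\gamma),i)$, and we call $\gamma$ its *label*.

Put $F_n=F(G_n)$ and $T_n=T(G_n)$, and write $Ue_{ik}=U\times\{(i,k)\}$. Every $g\in F_n$ is a matrix $g=\bigcup_{i,k}g_{ik}e_{ik}$ whose entries $g_{ik}$ are bisections of $G$. Define its *content* by

$$
c(g)=\sum_{i,k}1_{g_{ik}}\in\mathcal C .
$$

Thus $c(g)(\gamma)$ is the number of arrows of $g$ with label $\gamma$. Block sums satisfy $c(g\oplus h)=c(g)+c(h)$ and $T_n\oplus T_m\subseteq T_{n+m}$.

A *shuffle* is an element of $F_n$ all of whose labels are units. Shuffles correspond exactly to the maps $(x,k)\mapsto(x,\sigma_x(k))$, where $x\mapsto\sigma_x\in S_n$ is locally constant.

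Every shuffle lies in $T_n$. To see this, partition $X$ into finitely many clopen sets $Y$ on which $\sigma_x$ is constant. On each $Y$, write the permutation as a product of transpositions $(i\ k)$ and use the elements $\tau_{Ye_{ik}}$.

**Lemma 1.** *If $g,h\in F_n$ and $c(g)\approx c(h)$, then $g=phq$ for some shuffles $p$ and $q$.*

*Proof.* Let $g_k(x)$ be the label of the arrow of $g$ with source $(x,k)$, and define $h_k(x)$ likewise. The two lists

$$
g_1(x),\dots,g_n(x)\qquad\text{and}\qquad h_1(x),\dots,h_n(x)
$$

consist of arrows with source $x$. By hypothesis, each non-unit occurs equally often in both. So does the unit $x$, because the lists have the same length. Hence the sets

$$
X_\sigma=\{x\in X: g_k(x)=h_{\sigma(k)}(x)\text{ for all }k\},\qquad\sigma\in S_n,
$$

cover $X$. They are open, because the maps $g_k$ and $h_k$ are continuous sections of the local homeomorphism $s$.

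Refining this cover to a finite clopen partition gives a locally constant map $x\mapsto\sigma_x$ with $x\in X_{\sigma_x}$. Let $q$ be the corresponding shuffle. For every $(x,k)$, the arrows of $g$ and $hq$ with source $(x,k)$ have the same label. Therefore $p=g(hq)^{-1}$ is a shuffle. ∎

**Proposition 2.** *If $g\in F$ and $I(g)=0$, then $g\oplus\mathrm{id}_m\in T_{1+m}$ for some $m$.*

*Proof.* Given bisections $U,V$ with $s(U)=r(V)$, consider the elements

$$
t'=\tau_{(UV)e_{31}},\qquad t=t'\,\tau_{Ve_{21}}
$$

of $T_3$. Apart from units of $G_3$,

* the 3-cycle $t$ consists of $Ve_{21}$, $Ue_{32}$ and $(UV)^{-1}e_{13}$;
* the transposition $t'$ consists of $(UV)e_{31}$ and $(UV)^{-1}e_{13}$.

Hence $c(t)-c(t')\approx1_U+1_V-1_{UV}$.

Now consider all $f\in\mathcal C$ such that $f\approx c(t)-c(t')$ for some $m$ and some $t,t'\in T_m$. They form a group: use block sums for addition, and exchange $t$ and $t'$ for negation. This group contains the generators (1), so it contains $\mathcal B$.

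Since $1_g\in\mathcal B$, there are $t,t'\in T_m$ with $1_g\approx c(t)-c(t')$. Equivalently,

$$
c(g\oplus t')\approx c(\mathrm{id}_1\oplus t).
$$

Shuffles lie in $T_{1+m}$, so Lemma 1 gives $g\oplus t'\in T_{1+m}$. Multiplying by $\mathrm{id}_1\oplus t'^{-1}$ finishes the proof. ∎

## 4. The kernel and image of the index map

In Sections 4 and 5 we assume (P).

Let $v_1,\dots,v_n$ be bisections with source $X$ and pairwise disjoint ranges, and put $R=\bigcup_i r(v_i)$. The map $(\gamma,i,k)\mapsto v_i\gamma v_k^{-1}$ is an isomorphism of $G_n$ onto the restriction of $G$ to $R$. Extending by units outside $R$ gives a homomorphism

$$
\phi\colon F_n\to F,\qquad \phi(h)=(X\setminus R)\cup\bigcup_{i,k}v_ih_{ik}v_k^{-1}. \tag{3}
$$

It takes transpositions to transpositions, so $\phi(T_n)\subseteq T$.

**Proof of Theorem B(1).** Let $g\in\ker I$. We must show that $g\in T$. Since $T\subseteq\ker I$, we may multiply $g$ by transpositions.

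We may assume that $g$ moves a point of $X$. If it does not, multiply it by a nontrivial transposition, which exists by (P). Choose a nonempty clopen set $D$ disjoint from its image under $g$. Replacing $g$ by $\tau_{gD}\,g$, we arrange that $g$ consists of units over $D$, that is, $D\subseteq g$.

By Proposition 2, $g\oplus\mathrm{id}_{n-1}\in T_n$ for some $n$. By (P), choose $w_1,\dots,w_n$ with source $X$ and pairwise disjoint ranges in $D$. Define $\phi$ by (3), using

$$
v_1=(X\setminus D)\cup w_1D,\qquad v_i=w_i\quad(i\ge2).
$$

Then $\phi(g\oplus\mathrm{id}_{n-1})$ agrees with $g$ over $X\setminus D$ and consists of units over $D$. Hence $g=\phi(g\oplus\mathrm{id}_{n-1})\in T$. ∎

**Proof of Theorem B(2).** By (2), every class in $H_1(G)$ is represented by a cycle of the form $f=\sum_{k=1}^n1_{U_k}$. Consider the bisection $W=\bigcup_kU_ke_{kk}$ of $G_n$. The equation $\partial f=0$ says that, for each $x\in X$, the sets

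$$
\{k:x\in r(U_k)\}\qquad\text{and}\qquad\{k:x\in s(U_k)\}
$$

have the same size. They are locally constant in $x$, so some shuffle $p$ maps $r(W)$ onto $s(W)$. Then $pW$ has equal source and range, and extends by units to an element $h\in F_n$. Multiplication by a shuffle does not change labels, so $c(h)\approx f$.

Choose $v_1,\dots,v_n$ by (P), and define $\phi$ by (3). By (1) and (2),

$$
1_{\phi(h)}\equiv\sum_{i,k}\bigl(1_{v_i\,r(h_{ik})}+1_{h_{ik}}-1_{v_k\,s(h_{ik})}\bigr)
=\sum_i1_{v_i}+c(h)-\sum_k1_{v_k}=c(h).
$$

Here we used that the sets $r(h_{ik})$ partition $X$ for fixed $i$, and the sets $s(h_{ik})$ partition $X$ for fixed $k$. Thus $I(\phi(h))=[f]$. ∎

## 5. The map $j$

We write $F_{\rm ab}$ additively.

**Lemma 3.** *Let $\tau_U$ and $\tau_{U'}$ be transpositions. If some bisection $W$ has source $s(U)$ and range $s(U')$, then $[\tau_U]=[\tau_{U'}]$ in $F_{\rm ab}$.*

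*Proof.* A finite clopen partition $s(U)=\bigsqcup_lY_l$ gives factorizations

$$\tau_U=\prod_l\tau_{UY_l},\qquad \tau_{U'}=\prod_l\tau_{U'r(WY_l)}.$$

It suffices to compare corresponding factors. By (P), $X$ is infinite, so sufficiently small neighbourhoods of any four points fail to cover it. By compactness, we may therefore assume that $s(U)$, $r(U)$, $s(U')$ and $r(U')$ all miss a nonempty clopen set $D$.

By (P), choose bisections $a,b$ with source $s(U)$ and disjoint ranges in $D$. The transposition $\rho=\tau_{a\cup bU^{-1}}$ satisfies $\rho U\rho^{-1}=ba^{-1}$, so it conjugates $\tau_U$ to $\tau_{ba^{-1}}$. The same argument with $U',aW^{-1},bW^{-1}$ in place of $U,a,b$ conjugates $\tau_{U'}$ to $\tau_{ba^{-1}}$. ∎

**Proof of Theorem B(3).** Fix bisections $v_1,v_2$ with source $X$ and disjoint ranges. For clopen $Y\subseteq X$, put

$$
J(Y)=[\tau_{v_2Yv_1^{-1}}]\in F_{\rm ab}.
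$$

The function $J$ is additive on disjoint unions, and $2J(Y)=0$. It therefore induces a homomorphism $C(X,\mathbb Z)\otimes\mathbb Z/2\to F_{\rm ab}$.

For any bisection $V$, Lemma 3 with $W=v_1Vv_1^{-1}$ gives $J(s(V))=J(r(V))$. So this homomorphism descends to a map $j\colon H_0(G)\otimes\mathbb Z/2\to F_{\rm ab}$.

For any transposition $\tau_U$, Lemma 3 with $W=v_1s(U)$ gives $J(s(U))=[\tau_U]$. Thus $j$ is Matui's map, and its image is the image of $T$ in $F_{\rm ab}$. By part (1), this image is $\ker I_{\rm ab}$. By part (2), $I_{\rm ab}$ is surjective. ∎

## 6. Katsura–Exel–Pardo groupoids

Let $A,B$ be $N\times N$ integer matrices with $N<\infty$, where $A$ is nonnegative and has no zero rows. Let $E$ be the graph with adjacency matrix $A$. It is finite and has no sinks. For a finite path $\mu$, possibly a vertex, let $Z(\mu)$ be the set of infinite paths beginning with $\mu$.

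We need only two facts about the ample groupoid $\mathcal G_{A,B}$. Both are part of its construction; see [EP] or [NO, Section 3.2].

* Its unit space $X$ is the compact space of infinite paths in $E$, with the sets $Z(\mu)$ as a basis of clopen sets.
* If $\mu$ and $\nu$ end at the same vertex, there is a bisection $Z(\mu,0,\nu)$ from $Z(\nu)$ onto $Z(\mu)$ acting by $\nu y\mapsto\mu y$. It contains no units if $|\mu|\ne|\nu|$.

**Proof of Theorem A.** By Theorem B, it suffices to verify (P).

The graph $E$ has a cycle $\alpha$, based at some vertex $o$. Put

$$u=Z(\alpha,0,o),\qquad K=Z(o)\setminus Z(\alpha).$$

The clopen set $K$ is nonempty. Otherwise $Z(o)=\{\alpha^\infty\}$, and $u$ would be an open set consisting of one non-unit isotropy arrow, contrary to effectiveness.

Call the range of a bisection with source $K$ a *copy* of $K$. The sets

$$
r(u^lK)=Z(\alpha^l)\setminus Z(\alpha^{l+1}),\qquad l\ge1,
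$$

are pairwise disjoint copies of $K$. Every neighbourhood of $\alpha^\infty$ contains all but finitely many of them.

Let $D\subseteq X$ be nonempty and clopen. By minimality, some bisection carries a neighbourhood of $\alpha^\infty$ into $D$. Hence $D$ contains infinitely many pairwise disjoint copies of $K$.

By minimality and compactness, $X$ has a finite clopen partition, say into $m$ pieces, such that each piece is carried into $K$ by a bisection. Given $n$, take $n$ copies of this partition and send the $mn$ pieces into $mn$ disjoint copies of $K$ inside $D$. This gives the bisections $v_1,\dots,v_n$ required by (P). ∎
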